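\documentclass{amsproc}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\rs{{\restriction}}

\begin{document}

\title{The failure of singular compactness for $\Ext(G,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the vanishing of $\Ext(G,\Z)$ need not be compact at any singular cardinal. More precisely, it is consistent with $ZFC$ that $2^\mu\le\mu^{++}$ for all infinite $\mu$ and that for every singular cardinal $\nu$ there is a torsion-free abelian group $G$ of size $\nu$ such that all subgroups of smaller size are Whitehead groups while $\Ext(G,\Z)\cong\Q$. In the same model one may require $\Hom(G,\Z)=0$ instead. In particular, singular compactness for Whitehead groups is independent of $ZFC$, already at a strong limit $\aleph_\omega$.
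\end{abstract}

\maketitle

\section{Introduction}

The group $\Ext(G,\Z)$, for torsion-free abelian $G$, has been studied by set-theoretic methods ever since Shelah proved the Whitehead problem undecidable \cite{Sh1}. It is divisible, and so it is determined by its torsion-free rank and its $p$-ranks. Assuming $(V=L)$, the possible ranks below the first weakly compact cardinal were found in a series of papers (see \cite{HHS}, \cite{MRS}), ending with the work of Shelah and Str\"ungmann \cite{ShSt} on groups of singular cardinality. A basic feature of that theory is the following compactness statement.
\begin{quote}
If $G$ has singular cardinality and $\Ext(U,\Z)=0$ for every subgroup $U$ of smaller cardinality, then $\Ext(G,\Z)=0$.
\end{quote}
It holds in $L$ because Whitehead groups are free there, and the corresponding statement about freeness is a theorem of $ZFC$ \cite{Sh2}. Is the displayed statement itself a theorem of $ZFC$?

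This question arose from work of Eklof and is recorded as \cite[Question 0.1]{Sh6}. Its analogue for $p$-ranks is \cite[Question 4.4]{Sh4}. Shelah announced a consistent negative answer in 2008. The paper \cite{Sh6} develops forcing axioms with $GCH$ for this purpose, but postpones the application to groups. Asgharzadeh, Golshani and Shelah \cite{AGS} report that the announced results were not published. They prove in $L$ that the property $\Hom(G,\Z)\ne0$ can be incompact at singular cardinals of uncountable cofinality, and leave $\Ext$ to future work. We know of no proof in the literature for any singular cardinal.

Our aim is to construct, without large cardinals, one model in which the statement fails at \emph{every} singular cardinal $\nu$ and all these cardinals are strong limits (Theorem \ref{main}). The counterexample can be chosen with $\Ext(G,\Z)\cong\Q$. It can also be chosen with $\Hom(G,\Z)=0$ and all $p$-ranks equal to $2^\nu$, so both questions have a negative answer in this model.

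The counterexamples are glued together from large almost free groups $H$ with $\Ext(H,\Z)\cong\Q$. Such groups of size $\aleph_1$ were forced by Shelah \cite{Sh3} (see also \cite{EkSh}). From there we take the plan of adding generic relations with prime moduli and then splitting selected extensions by an iteration. The main work is to show that above $\aleph_1$ no other extension gets split, in particular at limit stages of small cofinality. This is Lemma \ref{key}.

All groups are abelian, maps are written on the left, and $G^*=\Hom(G,\Z)$. In a forcing notion $q\le p$ means that $q$ is stronger. We refer to \cite{EkMe} for abelian groups and to \cite{Cu} and \cite{Ku} for forcing.

\section{The vanishing of $\Ext(G,\Z)$}

We collect here the known results that we need. A group $G$ is a \emph{Whitehead group} if $\Ext(G,\Z)=0$. It is \emph{$\nu$-free}, respectively \emph{$\nu$-Whitehead}, if all its subgroups of size less than $\nu$ are free, respectively Whitehead. For a prime $p$ we write $r_p^e(G)$ for the dimension of $\Ext(G,\Z)[p]$.

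\begin{lemma}\label{closure}
Subgroups of Whitehead groups are Whitehead. Whitehead groups are torsion-free, and their pure cyclic subgroups are direct summands. If $G$ is the union of a continuous well-ordered chain which starts at $0$ and has Whitehead successive quotients, then $G$ is Whitehead. The last assertion also holds for $\nu$-Whitehead groups.
\end{lemma}

\begin{proof}
See \cite[Chapter XII, \S1]{EkMe}. For the $\nu$-Whitehead version, intersect the chain with a subgroup of size less than $\nu$.
\end{proof}

Compactness is known to hold in the following two situations. The first is due to Shelah and the second is a standard ultrafilter argument.

\begin{lemma}\label{positive}
Let $G$ be a $\nu$-Whitehead group of singular cardinality $\nu$. If $(V=L)$ holds, or if $\cf(\nu)$ is measurable, then $G$ is Whitehead.
\end{lemma}

\begin{proof}
For $(V=L)$ see \cite{Sh2}. In the other case write $G$ as the union of a chain of $\cf(\nu)$ smaller subgroups. Split a given extension by $\Z$ over each of them, and take the pointwise limit of the splittings along a countably complete uniform ultrafilter.
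\end{proof}

Finally, we need two combinatorial facts. The second is Shelah's theorem on diamonds.

\begin{lemma}\label{diamond}
Let $\mu$ be an uncountable cardinal.
\begin{enumerate}
\item If $\square_\mu$ holds, every stationary subset of $\mu^+$ has a non-reflecting stationary subset.
\item If $2^\mu=\mu^+$, then $\diamondsuit(E)$ holds for every stationary $E\subseteq\{\sigma<\mu^+:\cf(\sigma)\neq\cf(\mu)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite{CFM} for (i) and \cite{Sh5} for (ii).
\end{proof}

\section{The singular case}

We now state the main theorem. The idea is to amalgamate $\cf(\nu)$ groups over one small free group $A$. Each of them imposes a linear condition on the elements of $A^*$. Every bounded set of these conditions can be met, but in general not all of them together.

\begin{theorem}\label{main}
If $ZFC$ is consistent, then so is $ZFC$ together with $2^\mu\le\mu^{++}$ for all infinite $\mu$ and the following statements.
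\begin{enumerate}
\item For every singular $\nu$ there is a $\nu$-Whitehead group $G$ of size $\nu$ with $\Ext(G,\Z)\cong\Q$.
\item For every singular $\nu$ there is a $\nu$-Whitehead group $G$ of size $\nu$ with $G^*=0$ and $r_p^e(G)=2^\nu$ for all primes $p$.
\item For every regular uncountable $\nu$ there is a $\nu$-free group of size $\nu$ which is not Whitehead.
\end{enumerate}
\end{theorem}

Let $\rho$ be an infinite cardinal and $A=\Z^{(\rho)}$. Call a group $H$ \emph{$\rho$-flexible} if $\Ext(H,\Z)\cong\Q$ and every homomorphism $A^*\to\Ext(H,\Z)$ is the connecting homomorphism of some extension $0\to A\to W\to H\to0$. We begin by showing, in $ZFC$, that it suffices to produce such groups.

\begin{proposition}\label{glue}
Let $\nu$ be singular, let $\rho=\cf(\nu)$, and let $(\lambda_i:i<\rho)$ be an increasing sequence of uncountable cardinals with limit $\nu$. Suppose that for each $i$ there is a $\lambda_i$-free, $\rho$-flexible group $H_i$ of size $\lambda_i$. Then (i) and (ii) of Theorem \ref{main} hold at $\nu$.
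\end{proposition}

\begin{proof}
Put $K_i=H_i^{(\rho)}$, $K=\bigoplus_{i<\rho}K_i$ and $D=\Q^\rho$. Then $\Ext(K_i,\Z)=D$ and $\Ext(K,\Z)=D^\rho$. Since $\Ext(-,A)$ turns sums into products, every homomorphism $\psi:A^*\to D^\rho$ is the connecting homomorphism of an extension $0\to A\to G_\psi\to K\to0$. The group $G_\psi$ has size $\nu$, and we have the exact sequence
\begin{equation}\label{les}
G_\psi^*\longrightarrow A^*\overset{\psi}{\longrightarrow}D^\rho\longrightarrow\Ext(G_\psi,\Z)\longrightarrow0.
\end{equation}

Call $\psi$ \emph{dense} if its composition with the projection to $D^j$ is onto for every $j<\rho$. In this case $G_\psi$ is $\nu$-Whitehead. Indeed, the preimage $G_j$ of $\bigoplus_{i<j}K_i$ is Whitehead by the analogue of \eqref{les}, and $G_\psi/G_j$ is $\lambda_j$-free. So for a subgroup $U$ of size less than $\lambda_j$, the group $U\cap G_j$ is Whitehead and $U/(U\cap G_j)$ is free.

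Let $B$ be a maximal independent subset of $A^*$. Then $|B|=\dim D=|D^\rho|=2^\rho$, and every map from $B$ to a $\Q$-vector space extends to $A^*$. For (i), choose a hyperplane of $D^\rho$ containing all sequences of bounded support, and let $\psi$ map $A^*$ onto it. Then $\psi$ is dense and $\Ext(G_\psi,\Z)\cong\Q$.

For (ii), partition $B$ into sets $B_j$ $(j<\rho)$ of size $2^\rho$. Choose surjections $\psi_j:B_j\to D^j$ and linearly independent $d_b\in D$ $(b\in B)$. For $b\in B_j$ let $\psi(b)$ be the sequence $\psi_j(b)$ continued with the constant value $d_b$. Then $\psi$ is dense. Looking at large coordinates shows that it is injective. By \eqref{les}, every element of $G_\psi^*$ vanishes on $A$.

Let $a$ be a basis element of $A$. The subgroup $\Z a$ is pure in $G_\psi$, so it is a summand of every subgroup of size less than $\nu$ containing it. Hence $G_\psi/\Z a$ is $\nu$-Whitehead. Put $G^0=G_\psi$. Obtain $G^{n+1}$ from $G^n$ by adding, for each $g\in G^n$, a copy of $G_\psi$ in which $a$ is identified with $g$. Then $G^{n+1}/G^n$ is a direct sum of copies of $G_\psi/\Z a$. By Lemma \ref{closure}, $G=\bigcup_nG^n$ is $\nu$-Whitehead. Clearly $|G|=\nu$ and $G^*=0$.

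It follows that $\Ext(G,\Z)[p]\cong\Hom(G,\Z/p\Z)$. Now $G_\psi$ is pure in $G$ and maps onto $K$, which has pure free subgroups of every rank below $\nu$. So $G/pG$ has dimension $\nu$ and $r_p^e(G)=2^\nu$.
\end{proof}

\section{Systems of congruences}

It is convenient to present groups by congruences. A \emph{form} is a finite integer linear combination of variables. A \emph{system} $\Sigma=(\ell_t,k_t)_{t\in T}$ consists of forms $\ell_t$ in a set $Y$ of variables and primes $k_t$. For a group $M$ and $c\in M^T$, a \emph{solution for $c$} is a function $f:Y\to M$ whose linear extension satisfies
\[ f(\ell_t)\equiv c(t)\pmod{k_tM}\qquad(t\in T). \]
Let $H(\Sigma)$ be the group with generators $Y\cup\{v_t:t\in T\}$ and relations $k_tv_t=\ell_t$. The relators are independent, so naturally in $M$ we have
\begin{equation}\label{ext}
\Ext(H(\Sigma),M)=M^T/\{c: c\text{ has a solution}\}.
\end{equation}

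We call $\Sigma$ \emph{free} if $H(\Sigma)$ is free, that is, if every $c$ has a solution for every $M$. For regular $\theta$, a system of $\theta$ congruences in at most $\theta$ variables is \emph{$\theta$-critical} if all its subsystems of size less than $\theta$ are free but some $c\in\Z^T$ has no solution. For $\theta=\omega$ we always use the system with one variable $y$, in which $\ell_t=y$ and $k_t$ is the $t$-th prime. It is critical by the Chinese remainder theorem and a counting argument.

If $\Sigma$ is $\theta$-critical, then $H(\Sigma)$ is a direct limit of free groups. It is therefore the subgroup of $\Q^{(Y)}$ generated by $Y$ and the elements $\ell_t/k_t$, and the same is true for each subsystem. For uncountable $\theta$ it follows that $H(\Sigma)$ is a $\theta$-free non-Whitehead group of size $\theta$.

\begin{lemma}\label{robust}
Let $(\ell_t,k_t)_{t<\theta}$ be $\theta$-critical and let $d_j$ $(j<\theta)$ be non-zero integers. There are a non-decreasing unbounded map $t\mapsto\hat t$ from $\theta$ to $\theta$ and $c^\bullet\in\Z^\theta$ such that the congruences
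\[ \ell_t\equiv c^\bullet(t)\pmod{k_t}\qquad(t<\theta,\ k_t\nmid d_{\hat t}) \]
have no common solution in integers.
\end{lemma}

\begin{proof}
If $\theta=\omega$, let $\hat t$ grow so slowly that $k_t\nmid d_{\hat t}$ for infinitely many $t$. There are uncountably many sequences of residues at these $t$, and only countably many values of $y$.

If $\theta>\omega$, we can make $d_{\hat t}$ equal to a constant $d$. Let $\Sigma'$ be the subsystem of the given system $\Sigma$ on which $k_t\nmid d$. Then $H(\Sigma)\cong dH(\Sigma)\subseteq H(\Sigma')$. So $H(\Sigma')$ is not Whitehead, and \eqref{ext} gives $c^\bullet$.
\end{proof}

The next construction is the usual way of stepping up almost freeness along a non-reflecting set (compare \cite[Chapter VII]{EkMe}). Let $\Sigma=(\ell_t,k_t)_{t<\theta}$ be $\theta$-critical and let $\kappa>\theta$ be regular. Let $E\subseteq\kappa$ be a non-reflecting stationary set of ordinals of cofinality $\theta$. For $\sigma\in E$ fix an increasing continuous cofinal map $\eta_\sigma:\theta\to\sigma$ whose range misses $E$.

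The system $\Sigma[E]$ has a variable $z_j$ of \emph{level} $j$ for each $j<\kappa$. For each $\sigma\in E$ it also has a copy $y_\sigma$ of the variables of $\Sigma$, of level $\sigma$. Its congruences of level $\sigma\in E$ have the forms and moduli
\[ \ell_t(y_\sigma)+z_{\eta_\sigma(t)},\quad k_t\qquad(t<\theta). \]

\begin{lemma}\label{step}
For each $j<\kappa$, the congruences of $\Sigma[E]$ of level less than $j$ form a free system. If $\diamondsuit(E)$ holds, then $\Sigma[E]$ is $\kappa$-critical.
\end{lemma}

\begin{proof}
Fix right-hand sides in any group. We show by induction on $j$ that, for $i\le j$ with $i\notin E$, each solution below level $i$ extends to a solution below level $j$. If $j$ is a limit, proceed along a closed unbounded subset of $j$ which misses $E$. If $j=j'+1$ with $j'\notin E$, the value of $z_{j'}$ is arbitrary.

Let $j=\sigma+1$ with $i<\sigma\in E$. Fewer than $\theta$ indices $t$ satisfy $\eta_\sigma(t)<i$, and we choose the values of $y_\sigma$ to satisfy their congruences. Treat the remaining $t$ in increasing order. Extend the solution up to level $\eta_\sigma(t)$ by induction, and then give $z_{\eta_\sigma(t)}$ the value required by the congruence $(\sigma,t)$. This completes the induction, and $i=0$ gives the first assertion.

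Let $(g_\sigma:\sigma\in E)$ be a diamond sequence for functions $\kappa\to\Z$, and let $c^\bullet$ have no solution in $\Sigma$. Put $c(\sigma,t)=c^\bullet(t)+g_\sigma(\eta_\sigma(t))$. A solution for $c$ would give a solution for $c^\bullet$ at any $\sigma$ where its values on the $z_j$ are guessed.
\end{proof}

\section{The regular case}

In this section and the next we prove the following theorem, which supplies the flexible groups.

\begin{theorem}\label{regular}
Let $\kappa=\kappa^{<\kappa}$ be uncountable, let $\lambda=\kappa^+$, and assume $2^\lambda=\lambda^+$. Suppose that for each regular $\theta<\kappa$ there are a $\theta$-critical system $\Sigma_\theta$ and a non-reflecting stationary set $E_\theta\subseteq\kappa$ of ordinals of cofinality $\theta$. Let $A$ be a free group of size less than $\kappa$ and let $\varphi:A^*\to\Q$ be an epimorphism.

Then a ${<}\kappa$-closed, $\kappa^+$-c.c.\ forcing of size $\lambda^+$ adds a $\lambda$-critical system $\Sigma$, an element $\epsilon\in\Ext(H(\Sigma),A)$, and an isomorphism $\pi:\Ext(H(\Sigma),\Z)\to\Q$ such that $\pi(h_*\epsilon)=\varphi(h)$ for all $h\in A^*$.
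\end{theorem}

We first describe approximations to $\Sigma$. For regular $\theta<\kappa$ choose disjoint stationary sets $S_\theta\subseteq\lambda$ of ordinals of cofinality $\kappa$. We arrange that their union $S$ omits a stationary set of such ordinals.

For $\xi\in\lambda\setminus S$ we have a variable $e_\xi$ of \emph{rank} $\xi$. For $\delta\in S_\theta$ we have a copy $z_{\delta,j}$, $y_{\delta,\sigma}$ of the variables of $\Sigma_\theta[E_\theta]$, all of rank $\delta$. Let $I$ be the set of triples $i=(\delta,\sigma,t)$ such that $\delta\in S_\theta$, $\sigma\in E_\theta$ and $t<\theta$ for some $\theta$. Writing $\Sigma_\theta=(\ell_t,k_t)_{t<\theta}$, put
\[ L_i=\ell_t(y_{\delta,\sigma})+z_{\delta,\eta_\sigma(t)},\qquad k_i=k_t. \]
The indices with given $\delta$ and $\sigma$ form the \emph{block} $(\delta,\sigma)$. The system $\Sigma$ will be $(L_i+x_i,k_i)_{i\in I}$ for generic forms $x_i$.

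A \emph{pattern} $a$ consists of the following data.
\begin{itemize}
\item A set $X^a\subseteq\lambda$ of size less than $\kappa$, and a height $\hgt^a(\delta)<\kappa$ for each $\delta\in X^a\cap S$. Let $\var(a)$ consist of the $e_\xi$ with $\xi\in X^a\setminus S$ and the variables of rank $\delta\in X^a\cap S$ and level below $\hgt^a(\delta)$. Let $I(a)$ consist of the $(\delta,\sigma,t)\in I$ with $\delta\in X^a$ and $\sigma<\hgt^a(\delta)$.
\item For each $i=(\delta,\sigma,t)\in I(a)$, a \emph{label} $\epsilon_i\in A$ and a form $x_i=e_\xi+w$ in $\var(a)$. Here $\xi<\delta$, and all variables of $w$ have rank below $\xi$. We call $\xi$ the \emph{pivot} of $i$. Distinct indices with the same $\delta$ must have distinct pivots.
\end{itemize}
Write $a\subseteq b$ if $X^a\subseteq X^b$, no height decreases, and the labels and forms agree on $I(a)$. Write $b\le a$ if $a\subseteq b$ and, for each $(\delta,\sigma,t)\in I(b)\setminus I(a)$ with $\delta\in X^a$, the pivot is larger than every element of $X^a\cap\delta$. A pattern can be strengthened by adding any ordinal to $X^a$. Since $\cf(\delta)=\kappa$, it can also be strengthened by raising any height.

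Let $a\rs\zeta$ be the part of $a$ of rank below $\zeta$; then $a\le a\rs\zeta$. For $\zeta\notin S$, we say that $a$ is \emph{split at $\zeta$} if $X^a\subseteq\zeta$ or $\zeta\in X^a$. We shall use three facts.
\begin{itemize}
\item[(P1)] The union of a decreasing sequence of fewer than $\kappa$ patterns is its greatest lower bound.
\item[(P2)] If $a\subseteq b\subseteq b'$ and $b'\le a$, then $b\le a$.
\item[(P3)] If $X^b\subseteq\zeta$ and $b\le a\rs\zeta$, then $a\cup b$ is a pattern below $a$ and $b$. If $a$ is split at $\zeta$, it is their greatest lower bound.
\end{itemize}
Only the last assertion needs comment. If $\delta<\zeta$, then $X^{a\cup b}\cap\delta=X^b\cap\delta$. If $\zeta<\delta\in X^a$, then $\zeta\in X^a$, so a pivot above $X^a\cap\delta$ is also above $X^b$.

A \emph{solution for $c$ on $a$} is a function on $\var(a)$ which satisfies $L_i+x_i\equiv c(i)\pmod{k_i}$ for all $i\in I(a)$.

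\begin{lemma}\label{extend}
Let $b\le a$ and let $c$ map $I(b)$ to any group. Every solution for $c$ on $a$ extends to a solution on $b$.
\end{lemma}

\begin{proof}
Give the value $0$ to all new variables whose rank lies in $X^a$. Consider the new indices $(\delta,\sigma,t)$ with $\delta\in X^a$. Their pivots lie outside $X^a$. They are also pairwise distinct, because for $\delta<\delta'$ in $X^a$ the new pivots of $\delta'$ exceed $\delta$.

Now treat $\xi\in X^b\setminus X^a$ in increasing order. If $\xi$ is one of these pivots, choose the value of $e_\xi$ to satisfy its congruence. If $\xi\in S$, the forms $x_{(\xi,\sigma,t)}$ already have values, and Lemma \ref{step} gives values for the variables of rank $\xi$ satisfying these congruences. Otherwise give $e_\xi$ the value $0$.
\end{proof}

We turn to the iteration $(\P_\beta:\beta\le\lambda^+)$. It depends on $\P_\tau$-names $\dot c_\tau$ for elements of $\Z^I$, which remain arbitrary until the end of Section 6.

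A \emph{precondition} $p$ of length $\beta$ consists of a \emph{main pattern} $a^p$ and, for each coordinate $\tau<\beta$, a pattern $a^p_\tau\ge a^p$ with a function $f^p_\tau:\var(a^p_\tau)\to\Z$. The set $\supp p$ of all $\tau$ with non-empty $a_\tau^p$ must have size less than $\kappa$. We put $q\le p$ if each pattern of $q$ is below the corresponding pattern of $p$ and $f^q_\tau\supseteq f^p_\tau$ for all $\tau$. The restriction $p\rs\gamma$ retains the main pattern and the coordinates below $\gamma$.

A precondition $p$ belongs to $\P_\beta$ if, for each $\tau<\beta$, the restriction $p\rs\tau$ belongs to $\P_\tau$ and forces that $f^p_\tau$ is a solution for $\dot c_\tau$ on $a_\tau^p$. Thus $\P_0$ is the set of patterns.

If $s\in\P_\gamma$ and $s\le p\rs\gamma$, then $s$ followed by the remaining coordinates of $p$ is a condition $s\wedge p$. So $\P_\gamma$ is a complete subforcing of $\P_\beta$. By (P1), decreasing sequences of length less than $\kappa$ have their unions as greatest lower bounds. Hence $\P_\beta$ is ${<}\kappa$-closed, and its generic filter is closed under such unions. We denote the extension by $\P_\beta$ by $V_\beta$.

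Call $p$ \emph{flat} if $a^p_\tau=a^p$ for all $\tau\in\supp p$. Given $p$ and $\tau$, we can strengthen $p\rs\tau$ to decide $\dot c_\tau$ on $I(a^p)$, and then extend $f^p_\tau$ to $a^p$ by Lemma \ref{extend}. Doing this for each $\tau$ in the support, and repeating $\omega$ times, shows that flat conditions are dense. It also shows that the generic function $\dot f_\tau$ added at coordinate $\tau$ is a solution for $\dot c_\tau$ in the generic system $\Sigma$.

Any $\kappa$ indices are covered by a continuous decreasing $\kappa$-sequence of patterns from the generic filter. So Lemma \ref{extend} shows that
\begin{equation}\label{almostfree}
\text{every subsystem of $\Sigma$ of size at most $\kappa$ is free.}
\end{equation}

Fix $\beta<\lambda^+$, and note that $|\P_\beta|\le\lambda$. Let $\C$ add one Cohen subset of $\kappa$ with conditions of size less than $\kappa$, and put $\P_\beta^+=\P_\beta\times\C$. From now on preconditions of length $\beta$ may carry a Cohen part, which is dropped in every restriction $p\rs\gamma$.

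Take a continuous increasing chain $(N_\zeta:\zeta<\lambda)$ of elementary submodels of size $\kappa$ of some large $H(\chi)$. We require that $\zeta\cup\kappa\cup A\subseteq N_\zeta$, that each $N_{\zeta+1}$ is closed under sequences of length less than $\kappa$, and that $N_0$ contains the forcing and any names and conditions fixed beforehand. Call $\zeta$ \emph{good} if $\cf(\zeta)=\kappa$ and $N_\zeta\cap\lambda=\zeta$. Then $N_\zeta$ is closed under sequences of length less than $\kappa$. A \emph{cut} is a good ordinal outside $S$. The cuts form a stationary set.

For good $\zeta$, the \emph{root} $q[\zeta]$ is the precondition obtained from $q$ by restricting all patterns and functions to ranks below $\zeta$ and discarding the coordinates outside $N_\zeta$. The Cohen part is kept. Then $q[\zeta]\in N_\zeta$ and $q\le q[\zeta]$. By elementarity, if $q$ is a condition, some condition in $N_\zeta$ lies below $q[\zeta]$. Also, $q\le r\in N_\zeta$ implies $q[\zeta]\le r$.

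For a cut $\zeta$, a condition $q\in\P_\beta^+$ is \emph{$\zeta$-neat} if all its patterns are split at $\zeta$ and $q[\zeta]$ is a condition. Two $\zeta$-neat conditions $q,q'$ are \emph{$(\gamma,\zeta)$-twins} if $q\rs\gamma=q'\rs\gamma$ and $q[\zeta]=q'[\zeta]$. In particular, twins have the same main pattern.

\begin{lemma}\label{amalg}
Let $\zeta$ be a cut and $\gamma\le\beta$.
\begin{enumerate}
\item Let $q$ be a condition whose patterns are split at $\zeta$, and let $r\in N_\zeta$ be a condition below $q[\zeta]$. Then the coordinatewise union $q\cup r$ is $\zeta$-neat with root $r$. It is the greatest lower bound of $q$ and $r$, and the same holds for their restrictions to $\gamma$.
\item Every condition has a $\zeta$-neat extension whose root lies in any prescribed dense open set belonging to $N_\zeta$. Moreover, $\P_\beta^+$ is $\kappa^+$-c.c.
\item If $q,q'$ are $\zeta$-neat, $q'\rs\gamma\le q\rs\gamma$ and $q'[\zeta]\le q[\zeta]$, then some $(\gamma,\zeta)$-twin of $q'$ lies below $q$.
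\item Finitely many pairwise twins can be extended to pairwise twins lying in any given dense open set.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply (P3) to the main patterns and to each coordinate in $N_\zeta$; the other coordinates of $r$ are empty. Each congruence at a coordinate $\tau$ of $q\cup r$ comes from $q$ or from $r$, so it is forced by $(q\cup r)\rs\tau$.

For (ii), take a flat extension $q$ whose main pattern contains $\zeta$. Choose $r\in N_\zeta$ below $q[\zeta]$ in the dense set, and use (i). Given a maximal antichain, we may put it into $N_0$. Then every condition is compatible with a member of the antichain lying in $N_\zeta$, so the antichain has size at most $\kappa$.

For (iii), take $(q'\rs\gamma)\wedge(q\cup q'[\zeta])$, which is defined by (i). For (iv), extend the conditions one at a time by (ii), and each time adjust the others by (iii).
\end{proof}

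\section{The extensions which split}

In $V_\beta$ let $C_\beta=\Z^I$. Let $B_\beta$ be the subgroup of those $c\in C_\beta$ for which $\C$ forces that $c$ has a solution in $\Sigma$. It contains all $c$ which have a solution in $V_\beta$. We allow the Cohen set because of a standard fact: as $\kappa^{<\kappa}=\kappa$, the product of $\C$ with any ${<}\kappa$-closed forcing $R$ of size at most $\kappa$ is equivalent to $\C$ (see \cite[\S14]{Cu}). Thus $\C$ adds a generic filter for each such $R$.

To refute a supposed solution we shall add one new block, at a place provided by the next lemma.

\begin{lemma}\label{place}
Let $\dot f$ be a $\P^+_\beta$-name for an integer-valued function on the variables, and let $\delta\in S_\theta$. Every condition has a flat extension $p$ such that $\sigma=\hgt^{a^p}(\delta)\in E_\theta$ and $p$ decides $\dot f$ on $\var(a^p)$.
\end{lemma}

\begin{proof}
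Build a continuous decreasing sequence $(p_j:j<\kappa)$ of flat conditions with strictly increasing heights at $\delta$, such that $p_{j+1}$ decides $\dot f$ on $\var(a^{p_j})$. The sequence of heights has a fixed point $\sigma\in E_\theta$. Take $p=p_\sigma$.
\end{proof}

Let $\epsilon\in A^I$ be the generic sequence of labels.

\begin{lemma}\label{start}
If $0\ne h\in A^*$, then $h\circ\epsilon\notin B_0$.
\end{lemma}

\begin{proof}
Let $h(A)=d\Z$, and let $c^\bullet$ be given by Lemma \ref{robust} for $\theta=\omega$ and the constant sequence $d$. Suppose some condition of $\P_0^+$ forces that $\dot f$ is a solution for $h\circ\epsilon$. Take a good $\delta\in S_\omega$, and take $p$ and $\sigma$ as in Lemma \ref{place} below that condition.

Choose increasing successor ordinals $\xi_t<\delta$ $(t<\omega)$ above $X^{a^p}\cap\delta$. Choose $r\in N_\delta$ below $p[\delta]$ which contains all $e_{\xi_t}$ and decides $\dot f$ on them. Add the block $(\delta,\sigma)$ to $p\cup r$, with forms $e_{\xi_t}$ and with labels such that
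\[ h(\epsilon_{(\delta,\sigma,t)})-\dot f(z_{\delta,\eta_\sigma(t)})-\dot f(e_{\xi_t})\equiv c^\bullet(t)\pmod{k_t} \]
holds for the decided values whenever $k_t\nmid d$. The result is a condition below $p$ and $r$. It forces that $\dot f(y_{\delta,\sigma})$ contradicts the choice of $c^\bullet$.
\end{proof}

The main lemma says that the iteration solves nothing beyond the linear consequences of what it is asked to solve.

\begin{lemma}\label{key}
Let $\alpha<\beta<\lambda^+$, let $\dot c$ be a $\P_\alpha$-name for an element of $\Z^I$, and let $p_0\in\P_\beta$ force $\dot c\in B_\beta$. Then there are $\gamma\in[\alpha,\beta)$, $m\in\Z$ and $s\in\P_\gamma$ with $s\le p_0\rs\gamma$ such that $s$ forces $\dot c-m\dot c_\gamma\in B_\gamma$.
\end{lemma}

\begin{proof}
Fix a $\P^+_\beta$-name $\dot f$ which $p_0$ forces to be a solution for $\dot c$. Choose the models $N_\zeta$ with $\alpha,p_0,\dot c,\dot f\in N_0$. Put $\Gamma=[\alpha,\beta)$ if $\beta$ is a limit, and $\Gamma=\{\beta-1\}$ otherwise.

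For $\gamma\in\Gamma$ and a cut $\zeta$, a \emph{$(\gamma,\zeta)$-switch} is a triple $(q^0,q^1,w)$ such that $w$ is a form and $q^0,q^1$ are $(\gamma,\zeta)$-twins which decide $\dot f(w)$ differently. If $\beta$ is a successor, we also require that $f_\gamma^{q^0}(w)$ and $f_\gamma^{q^1}(w)$ are defined and equal. The \emph{root} of the switch is $q^0[\zeta]$. Its \emph{difference} is the value of $\dot f(w)$ under $q^1$ minus its value under $q^0$.

We shall use the following operation. Suppose the patterns at coordinate $\gamma$ of finitely many pairwise twins all contain $\zeta$. Take $\xi\notin S$ above all ordinals of their main pattern. Add $\xi$ to the main pattern and to the patterns at $\gamma$, prescribing the value of $e_\xi$ at $\gamma$ separately in each condition. The results are again twins. We call this \emph{adding a fresh variable}.

There are two cases. If switches are unavailable, we obtain the conclusion. If they are always available, we use them to build a block on which $\dot f$ fails.

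\medskip\noindent
\underline{Case A:}\quad There are $\gamma\in\Gamma$, a cut $\zeta$ and a condition $r\le p_0$ in $N_\zeta$ such that no $(\gamma,\zeta)$-switch has its root below $r$.

We first find a $\zeta$-neat $q^*\le r$ and $m\in\Z$ such that $\dot g=\dot f-m\dot f_\gamma$ has the following property.
\begin{itemize}
\item[$(*)$] Twins $q^2,q^3$ with $q^2\rs\gamma\le q^*\rs\gamma$ and $q^2[\zeta]\le q^*[\zeta]$ never decide $\dot g(v)$ differently for a variable $v$.
\end{itemize}
If $\beta$ is a limit, take $m=0$ and any $\zeta$-neat $q^*\le r$.

Let $\beta=\gamma+1$. By adding a fresh variable $e_\xi$ and using Lemma \ref{amalg}(iv), we get twins $q^0,q^1\le r$ which satisfy $f_\gamma^{q^j}(e_\xi)=j$ and decide $\dot f(e_\xi)$. Let $m$ be the value under $q^1$ minus the value under $q^0$, and put $q^*=q^0$.

Given $q^2,q^3,v$ as in $(*)$, extend $q^0,q^1$ to twins of $q^2$ by Lemma \ref{amalg}(iii). Extend all four conditions further, adding four fresh variables on the way. We can arrange that on a finite set $U$ of variables containing $v$ and $e_\xi$, the four functions $u^j=f_\gamma^{q^j}\rs U$ are defined and linearly independent, and $q^j$ decides $\dot f\rs U$ to be $f^j$.

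Since there is no switch, $f^j-f^{j'}$ vanishes on every form in $U$ on which $u^j-u^{j'}$ vanishes. Hence for $j\ne j'$ there is $m_{jj'}\in\Q$ with
\[ f^j-f^{j'}=m_{jj'}(u^j-u^{j'}). \]
Adding these equations around a triangle, and using independence, shows that all $m_{jj'}$ are equal. Evaluation at $e_\xi$ gives $m_{01}=m$. So $m_{23}=m$, which proves $(*)$.

Now let $\mathbb G$ be $\P_\gamma$-generic with $q^*\rs\gamma\in\mathbb G$. In $V[\mathbb G]$ put
\[ R=\{r'\in\P^+_\beta\cap N_\zeta: r'\le q^*[\zeta],\ r'\rs\gamma\in\mathbb G\}. \]
This is a non-empty ${<}\kappa$-closed forcing of size at most $\kappa$. For $r'\in R$, put $g_{r'}(v)=n$ if some $\zeta$-neat $q$ with $q[\zeta]=r'$ and $q\rs\gamma\in\mathbb G$ forces $\dot g(v)=n$.

This defines a partial function. Indeed, let $q,q'$ be two witnesses, and take $s\in\mathbb G$ below $q\rs\gamma$, $q'\rs\gamma$ and $q^*\rs\gamma$. Extend $s\wedge q$ to a $\zeta$-neat $q^2$, extend $q'$ to a twin $q^3$ of $q^2$, and apply $(*)$. If $r''\le r'$ in $R$, then $g_{r''}\supseteq g_{r'}$, because a witness $q$ can be replaced by $q\cup r''$. Here $(q\cup r'')\rs\gamma\in\mathbb G$ by Lemma \ref{amalg}(i).

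Let $r'\in R$ and $i\in I$. Consider the $\zeta$-neat $q\le r'$ such that $i\in I(a^q)$, $q$ decides $\dot g$ on the variables of $L_i+x_i$, and $q\rs\gamma$ decides $\dot c(i)$ and $\dot c_\gamma(i)$. Their restrictions to $\gamma$ are dense below $r'\rs\gamma$, so some such $q$ has $q\rs\gamma\in\mathbb G$. Then $q[\zeta]$ is an extension of $r'$ in $R$. As $q\le p_0$, the function $g_{q[\zeta]}$ satisfies the $i$-th congruence for $c-mc_\gamma$.

Thus forcing with $R$ adds a solution for $c-mc_\gamma$, and so does forcing with $\C$. The lemma holds with $s=q^*\rs\gamma$.

\medskip\noindent
\underline{Case B:}\quad Case A fails. We derive a contradiction in five steps.

\smallskip
\emph{Step 1: many switches over one condition.}
Call a $(\gamma,\zeta)$-switch \emph{monic} if its form lies in the variables of its main pattern and equals $e_\xi$ plus terms of lower rank, for some $\xi>\zeta$. Every switch $(q^0,q^1,w)$ yields a monic one whose root is at least as strong. To see this, extend the twins so that their patterns at $\gamma$ contain $\zeta$ and the variables of $w$. Add a fresh variable $e_\xi$ with value $0$ in both, and extend them to decide $\dot f(e_\xi)$. Then one of $e_\xi$ and $e_\xi+w$ serves as the new form.

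Let $r\le p_0$ and $\gamma\in\Gamma$. For all large cuts $\zeta$ there is a monic $(\gamma,\zeta)$-switch with root below $r$, and this root lies in $N_\zeta=\bigcup_{\xi<\zeta}N_\xi$. By Fodor's lemma, unboundedly many of these switches have the same root $F(r,\gamma)\le r$ and the same difference $d(r,\gamma)$.

If $\beta$ is a limit of cofinality less than $\kappa$, put $\theta=\cf(\beta)$. Otherwise put $\theta=\omega$. Choose a good $\delta\in S_\theta$ such that, for all $r,\gamma\in N_\delta$ as above, $N_\delta$ contains $F(r,\gamma)$ and contains such switches for unboundedly many $\zeta<\delta$. Take $p\le p_0$ and $\sigma$ as in Lemma \ref{place}, with $\beta-1\in\supp p$ if $\beta$ is a successor. Put $u=\supp p\cap N_\delta$.

Choose a non-decreasing sequence $(\gamma'_j:j<\theta)$ in $\Gamma\cap N_\delta$ such that, if $\beta$ is a limit, each element of $u$ lies below some $\gamma'_j$. For a limit $\beta$ of cofinality less than $\kappa$ we take a cofinal sequence. If $\cf(\beta)\ge\kappa$, a constant sequence will do, since $u\in N_\delta$.

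Start with a condition in $N_\delta$ below $p[\delta]$. Apply $F(\cdot,\gamma'_j)$ successively for $j<\theta$, taking unions at limits, and let $d'_j$ be the difference obtained at step $j$. Let $r\in N_\delta$ be the union of this sequence. Apply Lemma \ref{robust} to $\Sigma_\theta$ and the $d_j'$, obtaining $t\mapsto\hat t$ and $c^\bullet$. Put $\gamma_t=\gamma'_{\hat t}$ and $d_t=d'_{\hat t}$.

By recursion on $t<\theta$ choose cuts
\[ \xi_t<\zeta_{t,1}<\dots<\zeta_{t,k_t}<\delta, \]
above all cuts chosen before. With them choose monic $(\gamma_t,\zeta_{t,n})$-switches $(q^0_{t,n},q^1_{t,n},w_{t,n})\in N_\delta$ of difference $d_t$, whose roots are weaker than $r$. We require that the model at each chosen cut contains $r$ and all previously chosen switches. This is possible because $\cf(\delta)=\kappa>\theta$.

The ordinals in the main pattern of the switch $(t,n)$ lie in $X^{a^r}$ or in the interval from $\zeta_{t,n}$ up to, but excluding, the next chosen cut. So no $\xi_{t'}$ occurs in any of these patterns, nor in $a^p$.

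For a condition $r'\le r$ in $N_{\xi_t}$, let $U_t(r')$ be the union of $r'$ and all $q^0_{t',n}$ with $t'\ge t$. Applying Lemma \ref{amalg}(i) along the cuts shows that $U_t(r')$ is a condition in $N_\delta$. It is the greatest lower bound of these conditions, and the same holds after restriction to any $\gamma$.

\smallskip
\emph{Step 2: the new block.}
Let $a^-$ be the main pattern of $U_0(r)$ with all $\xi_t$ added. Then $X^{a^-}\subseteq\delta$ and $a^-\le a^p\rs\delta$. Obtain $a^*$ from $a^-\cup a^p$ by raising the height at $\delta$ to $\sigma+1$, with labels $0$ and forms
\[ x_{(\delta,\sigma,t)}=x_t=e_{\xi_t}+w_{t,1}+\dots+w_{t,k_t}\qquad(t<\theta). \]
The pivot of $x_t$ is the top rank in $w_{t,k_t}$. These pivots are distinct and lie above $X^{a^p}\cap\delta$. So $a^*$ is a pattern with $a^*\le a^p$ and $a^*\le a^*\rs\delta=a^-$.

The coordinates in $u$ must be made to satisfy the new block, although we have no control over the values of the names $\dot c_\tau$ on it. The variables $e_{\xi_t}$ are there for this purpose.

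\smallskip
\emph{Step 3: passing through the coordinates.}
For $t<\theta$, a \emph{$t$-position} is a triple $(r',\gamma,s)$ such that
\begin{itemize}
\item $r'\in N_{\xi_t}$ is a condition below $r$, and $a^*\rs\xi_t\subseteq a^{r'}$;
\item $\gamma\le\gamma_t$, $s\in\P_\gamma$, $a^s\le a^*$, and $s$ lies below $p\rs\gamma$ and $U_t(r')\rs\gamma$.
\end{itemize}
We claim that there is then $s'\le s$ such that $(r',\gamma_t,s')$ is a $t$-position.

Put $\bar r=U_t(r')$ and $b=a^{r'}\cup a^*$. By (P2) we have $a^{r'}\le a^*\rs\xi_t$. As $a^*$ is split at $\xi_t$, (P3) gives
\begin{equation}\label{closed}
a^s\le b.
\end{equation}
By (P2) again, $b\le a^p$ and $b\rs\delta\le a^{\bar r}$.

We build $s'$ by treating the coordinates $\tau\in[\gamma,\gamma_t)$ of $\supp p\cup\supp\bar r$ in increasing order, taking unions at limits. If $\tau\notin u$, only one of $p$ and $\bar r$ is non-empty at $\tau$, and we copy that coordinate.

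Let $\tau\in u$. Strengthen the condition in $\P_\tau$ built so far to decide $\dot c_\tau$ on $I(b)$. By Lemma \ref{extend}, extend $f^{\bar r}_\tau$ to a solution on $b\rs\delta$. Since $\bar r\le p[\delta]$, this solution agrees with $f^p_\tau$ where both are defined. As $p$ is flat, their union satisfies all congruences of $b$ outside the block $(\delta,\sigma)$.

The first $t$ congruences of $\Sigma_\theta$ form a free system. So we can give values to the variables of rank $\delta$ and level $\sigma$ which satisfy $(\delta,\sigma,t')$ for all $t'<t$. For $t'\ge t$ we satisfy $(\delta,\sigma,t')$ by changing the value of $e_{\xi_{t'}}$. This variable occurs in no other congruence of $b$, and in neither $p$ nor $\bar r$.

We now have a solution on $b$ which extends $f^p_\tau$ and $f_\tau^{\bar r}$. By \eqref{closed} it can be used as coordinate $\tau$. This proves the claim.

\smallskip
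\emph{Step 4: setting the switches.}
Apply Step 3 to the $0$-position $(r,0,a^*)$. Strengthen the resulting condition in $\P_{\gamma_0}$ to a condition $s_0$ which decides $\dot c$ and $\dot c_{\gamma_0}$ on the block $(\delta,\sigma)$. Put $r_0=r$. If $\beta=\gamma+1$, then all $\gamma_t$ equal $\gamma$, and we define integers
\[ n_t=\dot c_\gamma(\delta,\sigma,t)-f^p_\gamma(z_{\delta,\eta_\sigma(t)})-\sum_{n=1}^{k_t}f_\gamma^{q^0_{t,n}}(w_{t,n}), \]
using the decided values of $\dot c_\gamma$. By the definition of a switch, replacing any $q^0_{t,n}$ by $q^1_{t,n}$ does not change $n_t$.

We construct $t$-positions $(r_t,\beta_t,s_t)$, with $\beta_0=\gamma_0$ and with $r_t$ and $s_t$ decreasing. At a limit $t$ we take the unions of the earlier conditions and the supremum of the earlier $\beta_{t'}$. This is a $t$-position, because $N_{\xi_t}$ is closed under short sequences.

Given the $t$-position, Step 3 provides a $t$-position $(r_t,\gamma_t,s')$ with $s'\le s_t$. Obtain $r'$ from $r_t$ by adding $\xi_t$ to the main pattern. If $\beta=\gamma+1$, add it also at coordinate $\gamma$, giving $e_{\xi_t}$ the value $n_t$. Since $\xi_t$ lies above all ordinals of $a^{r_t}$, the result is a condition in $N_{\zeta_{t,1}}$, and $s'\le r'\rs\gamma_t$.

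By Lemma \ref{amalg}(ii) there is a $\zeta_{t,1}$-neat $q\le s'\wedge r'$ whose root $r''\le r'$ decides $\dot f(e_{\xi_t})$. For any $j_1,\dots,j_{k_t}\in\{0,1\}$,
\[ r_{t+1}=r''\cup q^{j_1}_{t,1}\cup\dots\cup q^{j_{k_t}}_{t,k_t} \]
is a condition in $N_{\xi_{t+1}}$ which decides $\dot f(x_t)$. Changing one $j_n$ from $0$ to $1$ adds $d_t$ to the decided value. So if $k_t\nmid d_t$, we can choose the $j_n$ such that
\begin{equation}\label{bad}
\dot c(\delta,\sigma,t)-\dot f(z_{\delta,\eta_\sigma(t)})-\dot f(x_t)\equiv c^\bullet(t)\pmod{k_t}
\end{equation}
holds for the values decided by $s_0$, $p$ and $r_{t+1}$. If $k_t\mid d_t$, take all $j_n=0$.

Put $\beta_{t+1}=\gamma_t$ and $s_{t+1}=q\rs\gamma_t$. This condition lies below $r''\rs\gamma_t$ and below all $q^0_{t',n}\rs\gamma_t$ with $t'\ge t$. Moreover $q^1_{t,n}\rs\gamma_t=q^0_{t,n}\rs\gamma_t$. Hence it lies below $U_{t+1}(r_{t+1})\rs\gamma_t$, and we have a $(t+1)$-position.

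\smallskip
\emph{Step 5: the contradiction.}
Let $r_\theta\in N_\delta$ and $s_\theta$ be the unions of the two sequences, and put $\gamma=\sup_t\gamma_t$. Then $s_\theta\in\P_\gamma$ lies below $p\rs\gamma$ and $r_\theta\rs\gamma$. We show that $s_\theta$, $p$ and $r_\theta$ have a common extension. Its Cohen part will be that of $r_\theta$, which extends that of $p$.

If $\beta$ is a limit, then $u\subseteq\gamma$. So the supports of $p$ and $r_\theta$ are disjoint from $\gamma$ on, and we append those coordinates to $s_\theta$.

If $\beta=\gamma+1$, only coordinate $\gamma$ remains. Put $b=a^{r_\theta}\cup a^*$. By \eqref{closed}, (P2) and (P1) we have $a^{s_\theta}\le b$. Strengthen $s_\theta$ to decide $\dot c_\gamma$ on $I(b)$. As in Step 3, extend $f_\gamma^{r_\theta}$ to a solution on $b\rs\delta$ and take its union with $f^p_\gamma$. Give the value $0$ to the variables of rank $\delta$ and level $\sigma$. By the choice of the $n_t$, the block $(\delta,\sigma)$ is satisfied too. This solution on $b$ is the required last coordinate.

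The common extension lies below $p_0$, so it forces that $\dot f$ is a solution for $\dot c$. By \eqref{bad} it forces
\[ \dot f(\ell_t(y_{\delta,\sigma}))\equiv c^\bullet(t)\pmod{k_t}\quad\text{whenever }k_t\nmid d_t. \]
No new $\theta$-sequences are added, so this contradicts the choice of $c^\bullet$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
We choose the names $\dot c_\beta$ recursively, together with names for homomorphisms $\pi_\beta:C_\beta\to\Q$ in $V_\beta$, so that the following are forced.
\begin{enumerate}
\item $\pi_\beta$ extends $\pi_\alpha$ for $\alpha<\beta$;
\item $\pi_\beta$ vanishes on $B_\beta$ and on $c_\beta$;
\item $\pi_0(h\circ\epsilon)=\varphi(h)$ for all $h\in A^*$.
\end{enumerate}
The group $A^*$ is unchanged by the forcing. By Lemma \ref{start} and the divisibility of $\Q$, there is $\pi_0$ which satisfies (iii) and vanishes on $B_0$.

Let $\beta>0$. To extend $\bigcup_{\alpha<\beta}\pi_\alpha$ to a homomorphism vanishing on $B_\beta$, it suffices to know that each $\pi_\alpha$ vanishes on $C_\alpha\cap B_\beta$. If not, there are a $\P_\alpha$-name $\dot c$ and $p_0\in\P_\beta$ such that $p_0$ forces $\dot c\in B_\beta$ and $p_0\rs\alpha$ forces $\dot\pi_\alpha(\dot c)\ne0$. Take $\gamma$, $m$ and $s$ from Lemma \ref{key}. By (ii) at $\gamma$, the condition $s$ forces $\dot\pi_\gamma(\dot c)=0$, contradicting (i).

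Once $\pi_\beta$ is chosen, a bookkeeping function presents an element $c\in C_\beta$. We put $c_\beta=c$ if $\pi_\beta(c)=0$, and $c_\beta=0$ otherwise.

The forcing $\P_{\lambda^+}=\bigcup_\beta\P_\beta$ is $\kappa^+$-c.c.\ by Lemma \ref{amalg}(ii), since any $\lambda$ conditions lie in one $\P_\beta$. So every $\lambda$-sequence of integers in the final model lies in some $V_\beta$ with $\beta<\lambda^+$. As $2^\lambda=\lambda^+$, the bookkeeping can present every element of $\Z^I$ at some stage.

Put $\pi=\bigcup_\beta\pi_\beta$. If $\pi(c)=0$, then $c=c_\beta$ for some $\beta$, so $c$ has a solution. Conversely, if $c$ has a solution, then $c\in B_\beta$ for some $\beta$, so $\pi(c)=0$. By (iii), $\pi$ is onto. The theorem now follows from \eqref{ext} and \eqref{almostfree}.
\end{proof}

\section{The model}

It remains to apply Theorem \ref{regular} cofinally often below every singular cardinal. The critical systems that it requires are supplied by diamonds where $GCH$ holds, and by the earlier stages of the construction elsewhere.

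\begin{proof}[Proof of Theorem \ref{main}]
Start with a model of $(V=L)$ without inaccessible cardinals, and put
\[ \mathcal K=\{\aleph_{\delta+3n}:\delta\text{ is $0$ or a limit ordinal},\ 1\le n<\omega\}. \]
We iterate along $\mathcal K$ with full supports. At $\kappa\in\mathcal K$ we use the forcing of Theorem \ref{regular} if its hypotheses hold, and the trivial forcing otherwise. We shall see that they always hold.

The data at stage $\kappa$ are as follows. The group $A$ has one summand $\Z^{(\rho)}$ for each pair $(\rho,\psi)$ such that $\rho$ is an infinite cardinal, $2^{2^\rho}<\kappa$ and $\psi\in\Hom(\Z^\rho,\Q)$. Since $\kappa$ is a successor, $|A|<\kappa$. By divisibility there is $\varphi:A^*\to\Q$ which agrees with $\psi$ on the factor indexed by $(\rho,\psi)$. It is onto, since $\rho=\omega$ always qualifies.

As there are no inaccessible cardinals, this is an Easton support iteration of increasingly closed forcings, and the extension satisfies $ZFC$ (see \cite{Cu}). For $\kappa\in\mathcal K$, the tail starting at $\kappa$ is ${<}\kappa$-closed. The part below $\kappa$ has a dense subset of size less than $\kappa$; below a limit cardinal $\mu$ this size is at most $\mu^+$. The part up to and including $\kappa$ is $\kappa^+$-c.c.\ and has a dense subset of size at most $\kappa^{++}$.

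So for each regular $\theta$ the iteration factors into a $\theta^+$-c.c.\ forcing followed by one which adds no $\theta$-sequences. Hence cofinalities are preserved. Counting names gives $2^\mu\le\mu^{++}$ for $\mu\in\mathcal K$ and $2^\mu=\mu^+$ for the other regular $\mu$. For singular $\mu$, factoring at $\cf(\mu)$ gives $2^\mu=\mu^{\cf(\mu)}=\mu^+$. The square sequences of $L$ remain square sequences. No subsets of $\omega_1$ are added, so $\diamondsuit(\omega_1)$ persists. All of this also holds at each intermediate stage.

We verify the hypotheses of Theorem \ref{regular} by induction on $\kappa\in\mathcal K$. We have $\kappa^{<\kappa}=\kappa$ and $2^{\kappa^+}=\kappa^{++}$, and Lemma \ref{diamond}(i) gives the sets $E_\theta$. We obtain $\theta$-critical systems by induction on regular $\theta<\kappa$. For $\theta=\omega$ we have the standard system, and for $\theta=\omega_1$ we use Lemma \ref{step}.

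Every other regular $\theta$ equals $\mu^+$ for some uncountable $\mu$. If $\mu\in\mathcal K$, a $\theta$-critical system was added at stage $\mu$. It stays critical, because later stages add no $\theta$-sequences. If $\mu\notin\mathcal K$, choose $\theta'\in\{\omega,\omega_1\}$ different from $\cf(\mu)$. By Lemma \ref{diamond} there is a non-reflecting stationary set $E\subseteq\theta$ of ordinals of cofinality $\theta'$ such that $\diamondsuit(E)$ holds. Then $\Sigma_{\theta'}[E]$ is $\theta$-critical by Lemma \ref{step}.

The same argument gives $\theta$-critical systems for all regular $\theta$ in the final model. This proves (iii).

Let $H_\kappa$ be the group of the system added at $\kappa$. In the final model it is $\kappa^+$-free of size $\kappa^+$, and the conclusion of Theorem \ref{regular} still holds. Push $\epsilon$ forward along the projection of $A$ onto the summand indexed by $(\rho,\psi)$. The connecting homomorphism of the resulting extension is $\pi^{-1}\psi$. Hence $H_\kappa$ is $\rho$-flexible whenever $2^{2^\rho}<\kappa$; no new maps $\psi$ are added from stage $\kappa$ on.

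Finally, let $\nu$ be singular and $\rho=\cf(\nu)$. Then $2^{2^\rho}<\nu$, and $\mathcal K\cap\nu$ is cofinal in $\nu$. Proposition \ref{glue} gives (i) and (ii).
\end{proof}

\begin{remark}
By Lemma \ref{positive}, singular compactness for Whitehead groups is independent of $ZFC$. The same lemma shows that it can fail at all singular cardinals only if there is no measurable cardinal. Our construction does not give a model of $GCH$, which is the setting of the approach announced in \cite{Sh6}. Nor does it treat the question on $\Ext(G,T)$ for torsion groups $T$ \cite[Question 0.2]{Sh6}.
\end{remark}

\begin{thebibliography}{EkMe}

\bibitem[AGS]{AGS} M. Asgharzadeh, M. Golshani and S. Shelah, \emph{Failure of singular compactness for Hom}, arXiv:2506.03633.

\bibitem[Cu]{Cu} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010, 775--883.

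\bibitem[CFM]{CFM} J. Cummings, M. Foreman and M. Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. \textbf{1} (2001), 35--98.

\bibitem[EkMe]{EkMe} P. C. Eklof and A. H. Mekler, \emph{Almost Free Modules: Set-theoretic Methods}, revised edition, North-Holland, 2002.

\bibitem[EkSh]{EkSh} P. C. Eklof and S. Shelah, \emph{The structure of $\Ext(A,\Z)$ and GCH: possible co-Moore spaces}, Math. Z. \textbf{239} (2002), 143--157.

\bibitem[HHS]{HHS} H. Hiller, M. Huber and S. Shelah, \emph{The structure of $\Ext(A,\Z)$ and $V=L$}, Math. Z. \textbf{162} (1978), 39--50.

\bibitem[Ku]{Ku} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem[MRS]{MRS} A. Mekler, A. Ros{\l}anowski and S. Shelah, \emph{On the $p$-rank of Ext}, Israel J. Math. \textbf{112} (1999), 327--356.

\bibitem[Sh1]{Sh1} S. Shelah, \emph{Infinite abelian groups, Whitehead problem and some constructions}, Israel J. Math. \textbf{18} (1974), 243--256.

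\bibitem[Sh2]{Sh2} S. Shelah, \emph{A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals}, Israel J. Math. \textbf{21} (1975), 319--349.

\bibitem[Sh3]{Sh3} S. Shelah, \emph{The consistency of $\Ext(G,\Z)=\Q$}, Israel J. Math. \textbf{39} (1981), 74--82.

\bibitem[Sh4]{Sh4} S. Shelah, \emph{Strong dichotomy of cardinality}, Results Math. \textbf{39} (2001), 131--154; arXiv:math/9807183.

\bibitem[Sh5]{Sh5} S. Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2151--2161.

\bibitem[Sh6]{Sh6} S. Shelah, \emph{Many forcing axioms for all regular uncountable cardinals}, arXiv:1306.5399, version of June 2013.

\bibitem[ShSt]{ShSt} S. Shelah and L. Str\"ungmann, \emph{A characterization of $\Ext(G,\Z)$ assuming $(V=L)$}, Fund. Math. \textbf{193} (2007), 141--151; arXiv:math/0609638.

\end{thebibliography}

\end{document}
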